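\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}
\numberwithin{equation}{section}
\newcommand{\G}{\mathsf G}
\newcommand{\Gb}{\overline{\mathsf G}}
\newcommand{\Sc}{\mathsf S}
\newcommand{\V}{\mathsf V}
\newcommand{\Z}{\mathsf Z}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\ot}{\otimes}

\begin{document}
\title{McKay Graphs and the Distance of Covariant Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

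\begin{abstract}
Let $\G$ be a finite irreducible subgroup of $\mathsf U(\V)$, and let $\gamma$ be the spectral gap of its McKay graph. We determine the largest $d$ for which the irreducible modules of the centralizer algebra $\Z_k(\G)=\End_\G(\V^{\ot k})$ carry states that cannot be distinguished on any $d$ tensor factors. It is $k\sqrt\gamma$, up to constants in each fixed dimension, and up to a factor $O(\log^4(2/\gamma))$ uniformly over all groups and dimensions. The same quantity is the best distance at which every representation of $\G$ allowed by the center can be implemented transversally on an exact quantum code, and such codes exist at positive rate. This is a quantitative Eastin--Knill theorem together with a converse. For the finite subgroups of $\SU_2$, the optimal relative distance is, up to absolute constants, the reciprocal of the diameter of the affine Dynkin diagram.
\end{abstract}

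\textbf{MSC Numbers (2020)}: 20C15 (primary), 05E10, 81P73, 41A17 (secondary)

\section*{Introduction}

McKay \cite{McK} attached a graph $\mathcal R_\V(\G)$ to a finite group $\G$ and a $\G$-module $\V$ by recording the rule for tensoring with $\V$. For the subgroups of $\SU_2$ he obtained the affine Dynkin diagrams. Barnes, Benkart, and Halverson \cite{BBH} used these graphs to describe the algebras $\Z_k(\G)$ and the decomposition
\[
\V^{\ot k}=\bigoplus_\lambda \G^\lambda\ot\Z_k^\lambda .
\]
In particular, they showed that for a finite subgroup of $\SU_2$ the algebra $\Z_k(\G)$ is generated by operators that each involve a bounded number of tensor factors.

We ask how much of this decomposition can be seen by \emph{linear combinations} of such local operators. For the infinite groups in \cite{BBH}, two factors at a time are enough: the Casimir operator, or the square of the weight operator, acts by different scalars on different summands. We show that for a finite group the label $\lambda$ can be concealed from a positive fraction of the factors, and that the McKay graph determines the order of this fraction.

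This is also a basic question about quantum error correction. If a $\G$-submodule of $\V^{\ot n}$ is a code, then the operators $g^{\ot n}$ are \emph{transversal gates} on it. Eastin and Knill \cite{EK} proved that the transversal logical gates of an error-detecting code form a finite group, modulo scalars. Their theorem leaves open how large a distance is compatible with a given finite group acting through a given $\V$.

Hayden, Nezami, Popescu, and Salton \cite{HNPS} constructed exact covariant codes for every finite group by permuting copies of an ordinary code. Each of their sites carries a large permutation module. Embedding these sites in blocks of copies of $\V$ gives linear distance for a fixed group, but it divides the relative distance by a block length that depends on $\G$. For prescribed $\V$, Kubischta and Teixeira \cite{KT1,KT2} obtained codes of small distance from character theory, including the first codes for the binary icosahedral group, and observed that no stabilizer code admits that group. Further examples appear in \cite{ZWHZ,Te}. Good codes with diagonal gates are constructed in \cite{SJ}, and obstructions for group-valued CSS codes are found in \cite{MZAL}. Limitations on continuous symmetries and on small rotation angles are studied in \cite{F,LZ,ST}. We know of no earlier determination of the optimal distance in terms of a general pair $(\G,\V)$.

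Write $\gamma$ for the spectral gap of $\mathcal R_\V(\G)$, and assume for this summary that $\V$ is irreducible. \medskip

\noindent\textbf{Main results}
\begin{itemize}
\item The label $\lambda$ can be concealed from all sets of $\beta k$ tensor factors when $k$ is large, where
\[
\beta\ \ge\ \frac{c\,\sqrt\gamma}{\min\{\sqrt{\dim\V},\ \log^4(2/\gamma)\}}
\]
and $c>0$ is absolute. It can never be concealed from all sets of $2k\sqrt\gamma$ factors (Theorem \ref{thm:main}).
\item For large $n$, every $\G$-module with the appropriate central character and dimension at most $(\dim\V)^{n/4}$ occurs in $\V^{\ot n}$ as an exact code of distance greater than $\beta n/5$. A code that contains all the irreducible modules with that central character has distance at most $2n\sqrt\gamma$ (Theorem \ref{thm:codes}).
\item For $\G\subset\SU_2$, the optimal relative distance has the order of the reciprocal of the diameter of the Dynkin diagram. For the symmetric group $\mathsf S_N$ on its reflection module it is $N^{-1/2+o(1)}$. For all the Clifford groups, and for all irreducible representations of quasisimple groups of Lie type, it is bounded below by an absolute constant.
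\end{itemize}
We have not been able to remove the logarithmic factor when $\dim\V$ is unbounded. The codes are shown to exist, and no efficient decoder is claimed. \medskip

The paper has four sections.
\begin{enumerate}
\item[(1)] Section 1 defines concealment in terms of the modules $\Z_k^\lambda$ and converts it into the absence of a positive definite operator in a certain linear space. This is a noncommutative form of the duality between bounded indistinguishability and polynomial approximation \cite{BIVW}.
\item[(2)] Section 2 proves the upper bound. The polynomials used there come from the catalyst technique of quantum query complexity \cite{BY,BJY}.
\item[(3)] Section 3 proves the lower bound. A positive definite operator in the space of Section 1 forces a family of polynomials to be large at certain complex points. We rule this out with a weighted maximum principle of Bernstein--Walsh type (see \cite{SaT} for the classical theory, and \cite{Pa} for the approximate degree of symmetric Boolean functions). The main difficulty is to choose a weight that works in all dimensions.
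\item[(4)] Section 4 passes from mixed states to exact codes, using a lemma of Knill, Laflamme, and Viola \cite{KLV}, and works out the examples.
\end{enumerate}

\section{Local Operators and Centralizer Algebras}

\subsection{The spectral gap}
Let $\V=\mathbb C^q$, and let $\G\subset\mathsf U(\V)$ be a finite group with character $\chi$. Let $\Sc$ be its subgroup of scalar matrices, let $\zeta$ be the character by which $\Sc$ acts on $\V$, and put $\Gb=\G/\Sc$. We assume $\Gb\ne1$, so $q\ge2$. Set
\begin{equation}
\gamma=1-\max_{g\in\G\setminus\Sc}\frac{|\chi(g)|^2}{q^2}\ \in(0,1].
\end{equation}
The adjacency matrix $\mathsf A$ of $\mathcal R_\V(\G)$ is normal, and its eigenvalues are the values of $\chi$. Thus $\gamma$ is the gap between the eigenvalue $1$ of $q^{-2}\mathsf A\mathsf A^{\mathsf t}$ and its next distinct eigenvalue.

Let $\Omega_k$ index the irreducible $\G$-modules $\G^\lambda$ on which $\Sc$ acts by $\zeta^k$. Only these can occur in $\V^{\ot k}$. Write $d^\lambda=\dim\G^\lambda$, and write $g_\lambda$ for the action of $g$ on $\G^\lambda$. Since $\mathsf{Ind}_\Sc^\G\zeta^k=\bigoplus_{\lambda\in\Omega_k}d^\lambda\G^\lambda$,
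\begin{equation}\label{eq:reg}
\frac1{|\Gb|}\sum_{\lambda\in\Omega_k}d^\lambda\tr g_\lambda=
\begin{cases}\zeta^k(g)&\text{if }g\in\Sc,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Hidden levels}
A \emph{state} is a positive semidefinite operator of trace $1$. Let $\LL_d\subseteq\End(\V^{\ot k})$ be the span of the operators that act as the identity outside some set of at most $d$ tensor factors.

\begin{definition}\label{def:hidden}
Level $k$ is \emph{$d$-hidden} if every $\lambda\in\Omega_k$ occurs in $\V^{\ot k}$, and there are states $\omega_\lambda$ on the modules $\Z_k^\lambda$ and a linear form $c$ on $\LL_d$ such that
\[
\tr\big((a\ot\omega_\lambda)E\big)=\tr(a)\,c(E)\qquad(\lambda\in\Omega_k,\ a\in\End(\G^\lambda),\ E\in\LL_d).
\]
Here $a\ot\omega_\lambda$ is extended by zero on the other summands. Let $h_k(\G)$ be the largest such $d$, or $-1$ if there is none.
\end{definition}

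So no measurement on $d$ factors gives information about $\lambda$ or about the vector in $\G^\lambda$. Put
\[
\NN_d=\operatorname{span}\{g^{\ot k}E\mid g\in\G\setminus\Sc,\ E\in\LL_d\}.
\]
Conjugation by $g^{\ot k}$ preserves $\LL_d$. Hence $\NN_d$ is closed under adjoints and under conjugation by $\G$.

\begin{prop}\label{prop:dual}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] level $k$ is $d$-hidden;
\item[\rm(b)] there is a state $\rho\in\Z_k(\G)$ with $\tr(\rho N)=0$ for all $N\in\NN_d$;
\item[\rm(c)] $\NN_d$ contains no positive definite operator.
\end{itemize}
\end{prop}

\begin{proof}
Given (a), take $\rho=|\Gb|^{-1}\bigoplus_\lambda d^\lambda(1\ot\omega_\lambda)$. Then \eqref{eq:reg} gives (b).

Given (b), write $\rho=\bigoplus_\lambda1\ot\rho_\lambda$, with $\rho_\lambda=0$ if $\lambda$ does not occur, and let $c(E)=\tr(\rho E)$. By (b) and \eqref{eq:reg},
\[
\sum_\lambda\tr\big((g_\lambda\ot\rho_\lambda)E\big)=\frac{c(E)}{|\Gb|}\sum_\lambda d^\lambda\tr g_\lambda\qquad(g\in\G,\ E\in\LL_d).
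\]
The tuples $(g_\lambda)_\lambda$ span $\bigoplus_\lambda\End(\G^\lambda)$. Therefore $\tr((a\ot\rho_\lambda)E)=c(E)d^\lambda\tr(a)/|\Gb|$ for each $\lambda$ and $a$. Taking $E=1$ shows that $\omega_\lambda=|\Gb|\rho_\lambda/d^\lambda$ is a state. In particular $\lambda$ occurs, and (a) holds.

Clearly (b) implies (c). Given (c), separate the Hermitian part of $\NN_d$ from the open cone of positive definite operators. This gives a state that annihilates $\NN_d$, and its average over $\G$ satisfies (b).
\end{proof}

Since $1\in\NN_k$, we always have $h_k(\G)<k$.

\subsection{The main theorem}
Define
\begin{equation}\label{eq:beta}
L=\left\lceil\log_2\frac{16}{\sqrt\gamma}\right\rceil\ge4,\qquad
\beta=\frac{\sqrt\gamma}{\min\{96\sqrt q,\ 2^{17}L^4\}}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\G\subset\mathsf U(\V)$ be a finite group that is not scalar.
\begin{itemize}
\item[\rm(a)] For every $k\ge1$, we have $h_k(\G)+1\le2k\sqrt\gamma$ if $\V$ is irreducible, and $h_k(\G)+1\le2k\sqrt{q\gamma}$ in general.
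\item[\rm(b)] For all sufficiently large $k$, we have $h_k(\G)\ge\lfloor\beta k\rfloor$.
\end{itemize}
\end{thm}

\section{The Upper Bound}

\subsection{Approximating a product of phases}
Let $a_1,\dots,a_k$ be variables on the unit circle. A function of them has \emph{degree at most $j$} if it is a sum of functions that each depend on at most $j$ variables.

\begin{lemma}\label{lem:cat}
For $0<w\le1$ there are functions $y_0,y_1,\dots$, with $y_j$ of degree at most $j$, such that
\[
\sum_{j\ge0}|y_j-a_1\cdots a_k|^2\le\sum_{i=1}^k\Big(w+\frac{|1-a_i|^2}{2w}\Big).
\]
\end{lemma}

\begin{proof}
Put $t=1-w$ and $s=\sqrt{1-t^2}$. For $|a|=1$, let $v(a)=(a-t)/s$ and $b(a)=(a-t)/(1-ta)$. Then $|b(a)|=1$, and
\[
\begin{pmatrix}1&0\\0&b(a)\end{pmatrix}\begin{pmatrix}t&s\\s&-t\end{pmatrix}\begin{pmatrix}1\\v(a)\end{pmatrix}=\begin{pmatrix}a\\v(a)\end{pmatrix},
\qquad
|v(a)|^2=\frac{(1-t)^2+t|1-a|^2}{1-t^2}\le w+\frac{|1-a|^2}{2w}.
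\]
Let $R_i$ act as $\left(\begin{smallmatrix}t&s\\s&-t\end{smallmatrix}\right)$ on coordinates $0$ and $i$ of $\mathbb C\oplus\mathbb C^k$. Form the unitary matrix
\[
\operatorname{diag}\big(1,b(a_1),\dots,b(a_k)\big)\,R_k\cdots R_1=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
Its top row is constant, and row $i$ depends only on $a_i$. Let $v\in\mathbb C^k$ have entries $v_i=a_1\cdots a_{i-1}v(a_i)$. Applying the $2\times2$ identity for $i=1,\dots,k$ gives
\[
A+Bv=a_1\cdots a_k,\qquad C+Dv=v.
\]
Define $u_0=0$, $u_{j+1}=C+Du_j$, and $y_j=A+Bu_j$. Then $y_j$ has degree at most $j$. Also $u_j-v=-D^jv$, so $y_j-a_1\cdots a_k=-BD^jv$. Unitarity gives $|BD^jv|^2=\|D^jv\|^2-\|D^{j+1}v\|^2$. The sum of these terms is at most $\|v\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(a)}
Let level $k$ be $d$-hidden, and take $\rho$ as in Proposition \ref{prop:dual}\,(b). Multiply an element of $\G$ attaining $\gamma$ by a phase to get a unitary $u$ with $\tr u=q\sqrt{1-\gamma}$.

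The diagonal entries of $\rho$ in a product eigenbasis of $u^{\ot k}$ form a probability distribution. Let $a_i$ be the resulting random eigenvalue of $u$ in position $i$. The one-factor marginals of $\rho$ commute with $\G$, so they equal $1/q$ when $\V$ is irreducible. In that case
\[
\mathbb E|1-a_i|^2=2-2\sqrt{1-\gamma}\le2\gamma .
\]
In general the marginals are at most $1$, and the bound is $2q\gamma$. Write $\gamma'=\gamma$ or $\gamma'=q\gamma$ accordingly. Since $d<k$, we may assume $\gamma'\le1$.

Apply Lemma \ref{lem:cat} with $w=\sqrt{\gamma'}$. For $j\le d$, the function $\overline{y_j}$ is a diagonal element of $\LL_d$, so $\mathbb E[a_1\cdots a_k\,\overline{y_j}]=0$. Hence $\mathbb E|y_j-a_1\cdots a_k|^2\ge1$. Summing over $0\le j\le d$ gives $d+1\le k(w+\gamma'/w)=2k\sqrt{\gamma'}$. \qed

\section{The Lower Bound}

Throughout this section $1\le d\le k/2$, and we assume that level $k$ is \emph{not} $d$-hidden. We will reach a contradiction when $d=\lfloor\beta k\rfloor$ and $k$ is large. The symbol $\|\cdot\|$ denotes the Hilbert--Schmidt norm.

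\subsection{A polynomial inequality}
By Proposition \ref{prop:dual}, $\NN_d$ contains a positive definite operator $H$. After averaging, we may assume $H\in\Z_k(\G)$. Let $\mathcal T$ be a set of representatives of the nontrivial cosets of $\Sc$, and write
\[
H=\sum_{g\in\mathcal T}g^{\ot k}E_g,\qquad E_g\in\LL_d.
\]
For $z\in\End(\V)$, define
\[
p_g(z)=\tr(z^{\ot k}E_g),\qquad P(z)=\max_{g\in\mathcal T}|p_g(z)|.
\]
Since $E_g\in\LL_d$, we have $p_g(z)=(\tr z)^{k-d}p_g^0(z)$, where $p_g^0$ is a homogeneous polynomial of degree $d$. Multiplying $z$ by a phase does not change $P(z)$.

\begin{lemma}\label{lem:star}
The function $P$ is nonzero at some state on $\V$. Every state $\sigma$ on $\V$ satisfies
\[
P(\sigma)\le2|\Gb|\max_{u\in\G\setminus\Sc}P(\sigma u).
\]
\end{lemma}

\begin{proof}
Let $F(z)=\tr(z^{\ot k}H)=\sum_{g\in\mathcal T}p_g(zg)$. Then $F(\sigma)>0$. If $P$ vanished on all states, each $p_g$ would vanish on the positive semidefinite cone, hence identically, and $F$ would be zero.

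Fix $g\in\mathcal T$. Since $H^{1/2}$ commutes with $g^{\ot k}$,
\[
|F(\sigma g^{-1})|=\big|\tr\big(H^{1/2}\sigma^{\ot k}H^{1/2}(g^{-1})^{\ot k}\big)\big|\le F(\sigma).
\]
Moreover $F(\sigma g^{-1})=p_g(\sigma)+\sum_{g'\ne g}p_{g'}(\sigma g^{-1}g')$. Consequently
\[
|p_g(\sigma)|\le\sum_{g'\in\mathcal T}|p_{g'}(\sigma g')|+\sum_{g'\ne g}|p_{g'}(\sigma g^{-1}g')|.
\]
Every group element that appears as a right factor of $\sigma$ here lies outside $\Sc$.
\end{proof}

For a state $\sigma$ and a unitary $u$, define $\alpha(\sigma,u)\in[0,\pi/2]$ by $\cos\alpha(\sigma,u)=|\tr(\sigma u)|$.

\begin{lemma}\label{lem:angle}
Suppose $\sigma\ge(s/q)\Pi$, where $s>0$ and $\Pi$ is an orthogonal projection of corank $fq$. Then $\alpha(\sigma,u)^2\ge s(\gamma-4f)$ for all $u\in\G\setminus\Sc$.
\end{lemma}

\begin{proof}
Change the phase of $u$ so that $\tr(\sigma u)=\cos\alpha$, and let $M=2-u-u^*$. Then $0\le M\le4$ and $\tr M\ge q(2-2\sqrt{1-\gamma})\ge q\gamma$. Thus
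\[
\alpha^2\ge2-2\cos\alpha=\tr(\sigma M)\ge(s/q)(\tr M-4fq).\qedhere
\]
\end{proof}

\subsection{Two curves of states}
Let $\nu$ be the probability measure on $\mathbb R$ with density $1/(\pi(1+t^2))$. For a nonzero polynomial $p$ in one variable, and for $a>0$ and $b\ge0$,
\begin{equation}\label{eq:poisson}
\log|p(i)|\le\int\log|p(t)|\,d\nu,\qquad\int\log(a^2+b^2t^2)\,d\nu=2\log(a+b).
\end{equation}
Both follow from the Poisson formula $\int\log|t-\xi|\,d\nu=\log\max\{|i-\xi|,|i-\bar\xi|\}$.

Suppose $z(t)$ is a matrix polynomial whose values at real $t$ are positive semidefinite and nonzero. Put $T(t)=\tr z(t)$ and $\sigma_t=z(t)/T(t)$. For real $t$ we have $|p_g^0(z(t))|\le T(t)^dP(\sigma_t)$. Applying \eqref{eq:poisson} to $p_g^0(z(t))$, for an index $g$ attaining $P(z(i))$, gives
\begin{equation}\label{eq:curve}
\log P(z(i))\le(k-d)\log|\tr z(i)|+\int\log P(\sigma_t)\,d\nu+d\int\log T\,d\nu .
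\end{equation}
We use two such curves for a given state $\sigma$.

\medskip\noindent\emph{The first curve.} Let $\eta\ge0$ have trace $\varepsilon$, and take $z(t)=\sigma+(1+t^2)\eta$. Then $z(i)=\sigma$ and $T=1+\varepsilon+\varepsilon t^2$. Hence
\begin{equation}\label{eq:first}
\log P(\sigma)\le\int\log P(\sigma_t)\,d\nu+d\int\log T\,d\nu,\qquad
\sigma_t\ge\frac{\sigma+\eta}{T},\qquad\int\log T\,d\nu\le2\sqrt\varepsilon .
\end{equation}

\medskip\noindent\emph{The second curve.} Let $u$ be unitary with $\alpha=\alpha(\sigma,u)<\pi/2$, and choose its phase so that $\tr(\sigma u)=\cos\alpha$. Set
\[
X=\sigma^{1/2},\qquad A=\tfrac12(X+u^*X),\qquad B=\tfrac12(X-u^*X),\qquad W(t)=A-itB,
\]
and take $z(t)=(A-itB)(A^*+itB^*)$. For real $t$ this is $W(t)W(t)^*$. Also $W(i)=X$ and $z(i)=\sigma u$. We have $\tr(AB^*)=0$, $\|A\|=\cos(\alpha/2)$, and $\|B\|=\sin(\alpha/2)$. So $T=\cos^2(\alpha/2)+t^2\sin^2(\alpha/2)$. Since $\log\cos\alpha\le-\alpha^2/2$,
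\begin{equation}\label{eq:second}
\begin{gathered}
\log P(\sigma u)\le-\tfrac12(k-d)\alpha^2+\int\log P(\sigma_t)\,d\nu+d\int\log T\,d\nu,\\
\int\log T\,d\nu=\log(1+\sin\alpha)\le\alpha .
\end{gathered}
\end{equation}

\begin{definition}
A state $\sigma$ is \emph{$(\alpha_0,K)$-extremal} if $P(\sigma)>0$ and, for every $u\in\G\setminus\Sc$, the angle $\alpha=\alpha(\sigma,u)$ satisfies $\alpha\ge\alpha_0$ and
\[
\log P(\sigma u)\le\log P(\sigma)-\tfrac12(k-d)\alpha^2+Kd\alpha .
\]
\end{definition}
When $\alpha=\pi/2$ we have $P(\sigma u)=0$, and the inequality is automatic.

We will find extremal states by maximizing $P$ against a weight. In each case the first curve keeps the maximizer away from the states on which some $u$ is nearly scalar, and the second curve gives the inequality.

\subsection{The determinant weight}

\begin{prop}\label{prop:det}
There is a $\big(\sqrt\gamma/(6\sqrt q),\,2\big)$-extremal state.
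\end{prop}

\begin{proof}
Let $\sigma$ maximize $P(\sigma)(\det\sigma)^{d/q}$ over all states. Invertible states are dense, so the maximum is positive. For every invertible state $\sigma'$,
\begin{equation}\label{eq:detmax}
\log P(\sigma')\le\log P(\sigma)+\frac dq(\log\det\sigma-\log\det\sigma').
\end{equation}
On the first curve, $\log\det\sigma_t\ge\log\det(\sigma+\eta)-q\log T$. Combining this with \eqref{eq:first} and \eqref{eq:detmax} gives
\[
\frac1q\log\frac{\det(\sigma+\eta)}{\det\sigma}\le2\int\log T\,d\nu\le4\sqrt\varepsilon .
\]
Choose $\eta$ of rank one so as to double the smallest eigenvalue of $\sigma$. Then $\varepsilon$ equals that eigenvalue, and $\varepsilon\ge(\log2)^2/(16q^2)\ge1/(36q^2)$. Lemma \ref{lem:angle}, with $\Pi=1$, gives $\alpha(\sigma,u)^2\ge\gamma/(36q)$.

On the second curve, $\det W(t)$ is a polynomial with value $\det X\ne0$ at $t=i$. By \eqref{eq:poisson},
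\[
\int\log\det\sigma_t\,d\nu=\int\big(\log|\det W(t)|^2-q\log T\big)\,d\nu\ge\log\det\sigma-q\alpha .
\]
So $\int\log P(\sigma_t)\,d\nu\le\log P(\sigma)+d\alpha$ by \eqref{eq:detmax}, and \eqref{eq:second} finishes the proof.
\end{proof}

\subsection{A weight independent of the dimension}
Lemma \ref{lem:angle} allows a fraction of order $\gamma$ of the eigenvalues of $\sigma$ to be small. The next weight takes advantage of this. Let $L$ be as in \eqref{eq:beta}, and put $\kappa=1/(34L^{3/2})$.

\begin{prop}\label{prop:free}
There is a $\big(\kappa\sqrt\gamma/6,\ 2L/\kappa\big)$-extremal state.
\end{prop}

\begin{proof}
For $z\ge0$, let $y_1,\dots,y_q$ be the eigenvalues of $(qz)^{1/2}$. Define
\[
D_x(z)=\Big(\frac1q\sum_j(x-y_j)_+^2\Big)^{1/2},\qquad\varphi(z)=\frac1\kappa\int_0^\kappa D_x(z)\,dx ,
\]
where $r_+=\max\{r,0\}$. These functions have the following properties.
\begin{itemize}
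\item[(i)] $0\le D_x(z)\le x$, and $D_x(z)$ increases with $x$ and decreases as $z$ increases. The last assertion is the monotonicity of eigenvalues.
\item[(ii)] $|\varphi(XX^*)-\varphi(YY^*)|\le\|X-Y\|$. Indeed, by \cite{Mi} the ordered lists of singular values of $X$ and $Y$ differ by at most $\|X-Y\|$ in the Euclidean norm.
\item[(iii)] $\varphi(z/T)\le\varphi(z)+\frac\kappa2\log T$ for $T\ge1$. Indeed, $(x-yT^{-1/2})_+\le(x-y)_++x(1-T^{-1/2})$, and $1-T^{-1/2}\le\frac12\log T$.
\end{itemize}
Let $\sigma$ maximize $P(\sigma)e^{-d\varphi(\sigma)/\kappa}$ over all states. Then $P(\sigma)>0$, and for every state $\sigma'$,
\begin{equation}\label{eq:phimax}
\log P(\sigma')\le\log P(\sigma)+\frac d\kappa\big(\varphi(\sigma')-\varphi(\sigma)\big).
\end{equation}

\emph{Step 1: few eigenvalues of $\sigma$ are small.} On the first curve, (i) and (iii) give $\varphi(\sigma_t)\le\varphi(\sigma+\eta)+\frac\kappa2\log T$. By \eqref{eq:first} and \eqref{eq:phimax},
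\begin{equation}\label{eq:var}
\varphi(\sigma)-\varphi(\sigma+\eta)\le3\kappa\sqrt{\tr\eta}\qquad\text{for all }\eta\ge0 .
\end{equation}
From now on $D_x=D_x(\sigma)$, and the $y_j$ are those of $\sigma$. Put $w=\kappa/(4L)$, and let $w\le x\le\kappa-w$. Take $\eta=(x^2/q-\sigma)_+$, which raises every $y_j<x$ to $x$. Then $D_{x'}(\sigma+\eta)=0$ for $x'\le x$, so (i) gives
\[
\varphi(\sigma)-\varphi(\sigma+\eta)\ge\frac w\kappa D_{x-w}=\frac{D_{x-w}}{4L}.
\]
On the other hand, $(x-y)_+\le(x+w-y)_+^2/(4w)$, and so
\[
\tr\eta=\frac1q\sum_j(x^2-y_j^2)_+\le\frac{2\kappa}q\sum_j(x-y_j)_+\le2L\,D_{x+w}^2 .
\]
Therefore \eqref{eq:var} implies
\[
D_{x-w}\le12\sqrt2\,\kappa L^{3/2}D_{x+w}\le\tfrac12D_{x+w}.
\]
Apply this for $x=\kappa-w,\ \kappa-3w,\ \dots,\ \kappa-(2L-1)w$. We obtain $D_{\kappa/2}\le2^{-L}D_\kappa\le2^{-L}\kappa$.

If $fq$ of the $y_j$ are less than $\kappa/4$, then $f\kappa^2/16\le D_{\kappa/2}^2$. Hence $f\le16\cdot4^{-L}\le\gamma/16$. Lemma \ref{lem:angle}, with $s=\kappa^2/16$, now shows that
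\[
\alpha(\sigma,u)^2\ge\frac{3\kappa^2\gamma}{64}\ge\frac{\kappa^2\gamma}{36}\qquad(u\in\G\setminus\Sc).
\]

\emph{Step 2: the second curve.} Here $\sigma_t=X_tX_t^*$ with $X_t=W(t)/\|W(t)\|$. Since $\|X\|=1$ and $W(t)-X=-(1+it)B$,
\[
\|X_t-X\|\le2\|W(t)-X\|\le\alpha\sqrt{1+t^2}.
\]
By (i) and (ii), $\varphi(\sigma_t)-\varphi(\sigma)\le\min\{1,\alpha\sqrt{1+t^2}\}$. Splitting the integral at $|t|=1/\alpha$ gives
\[
\int\big(\varphi(\sigma_t)-\varphi(\sigma)\big)\,d\nu\le\frac2\pi\,\alpha\Big(1+\log\Big(1+\frac2\alpha\Big)\Big).
\]
Step 1 and the inequality $1/\sqrt\gamma\le2^L/16$ give $1+2/\alpha\le26L^{3/2}2^L$. As $L\ge4$, the right side above is at most $\frac32L\alpha$. Inserting this and \eqref{eq:phimax} into \eqref{eq:second} gives the required inequality, because $1+3L/(2\kappa)\le2L/\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(b)}
For the pairs $(\alpha_0,K)$ in Propositions \ref{prop:det} and \ref{prop:free}, the quantity $\alpha_0/(8K)$ equals, respectively,
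\[
\frac{\sqrt\gamma}{96\sqrt q}\qquad\text{and}\qquad\frac{\kappa^2\sqrt\gamma}{96L}\ \ge\ \frac{\sqrt\gamma}{2^{17}L^4}.
\]
Choose the pair for which $\beta\le\alpha_0/(8K)$. Let $d=\lfloor\beta k\rfloor$, where $k$ is large enough that $d\ge1$ and $k\alpha_0^2>8\log(2|\Gb|)$.

If level $k$ is not $d$-hidden, there is an $(\alpha_0,K)$-extremal state $\sigma$. For every $u\in\G\setminus\Sc$ we then have $Kd\le k\alpha_0/8\le k\alpha/8$, and hence
\[
\log\frac{P(\sigma u)}{P(\sigma)}\le-\frac{k\alpha^2}4+\frac{k\alpha^2}8\le-\frac{k\alpha_0^2}8<-\log(2|\Gb|).
\]
This contradicts Lemma \ref{lem:star}. \qed

\section{Covariant Codes, Dynkin Diagrams, and Examples}

\subsection{From states to codes}
A subspace $\mathcal C\subseteq\V^{\ot n}$ \emph{detects $d$ errors}, or has \emph{distance greater than $d$}, if there is a linear form $c$ such that
\[
\langle\psi,E\psi'\rangle=c(E)\langle\psi,\psi'\rangle\qquad(\psi,\psi'\in\mathcal C,\ E\in\LL_d).
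\]
This property passes to subspaces. The next lemma is from \cite{KLV}, and we recall its proof.

\begin{lemma}\label{lem:klv}
Let $D$ be the dimension of $\LL_d\subseteq\End(\V^{\ot m})$. Every subspace of $\V^{\ot m}$ of dimension $N$ contains a subspace of dimension $r=\lfloor N/(D(D+1))\rfloor$ that detects $d$ errors.
\end{lemma}

\begin{proof}
Choose unit vectors $\psi_1,\psi_2,\dots$ in the given subspace, each orthogonal to $\LL_d\psi_j$ for all earlier $j$. This yields at least $N/D\ge r(D+1)$ vectors. For a Hermitian basis $E_1,\dots,E_D$ of $\LL_d$, consider the points $(\langle\psi_j,E_a\psi_j\rangle)_a\in\mathbb R^D$.

Tverberg's theorem \cite{Tv} states that $(r-1)(D+1)+1$ points in $\mathbb R^D$ can be split into $r$ classes whose convex hulls have a common point. For each class, take the vector $\sum_j\sqrt{t_j}\,\psi_j$, where the $t_j$ are convex coefficients expressing that point. These $r$ vectors span the required subspace.
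\end{proof}

\begin{thm}\label{thm:codes}
Let $\G\subset\mathsf U(\V)$ be a finite group that is not scalar, and let $\beta$ be as in \eqref{eq:beta}.
\begin{itemize}
\item[\rm(a)] Let $n$ be sufficiently large, and let $\mathsf M$ be any $\G$-module of dimension at most $q^{n/4}$ on which $\Sc$ acts by $\zeta^n$. Then $\V^{\ot n}$ has a submodule isomorphic to $\mathsf M$ that is a code of distance greater than $\beta n/5$.
\item[\rm(b)] Let $\mathcal C$ be a submodule of $\V^{\ot n}$ that contains $\G^\lambda$ for every $\lambda\in\Omega_n$. Then $\mathcal C$ has distance at most $2n\sqrt\gamma$ if $\V$ is irreducible, and at most $2n\sqrt{q\gamma}$ in general.
\end{itemize}
\end{thm}

\begin{proof}
(a) Choose $k\equiv n\pmod{|\Sc|}$ with $n/5\le k\le n/4$. Put $m=n-k$ and $d=\lfloor\beta n/5\rfloor$. By Theorem \ref{thm:main}, level $k$ is $d$-hidden. Take $\rho$ as in Proposition \ref{prop:dual}\,(b), and write $\rho=\sum_{i=1}^{q^k}\pi_iv_iv_i^*$ with the $v_i$ orthonormal.

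We purify $\rho$ inside the invariants of the other $m$ factors. Since $\zeta^m=1$, for large $n$ we have
\[
\dim(\V^{\ot m})^\G=\frac1{|\G|}\sum_{g\in\G}\chi(g)^m\ge q^m\Big(\frac1{|\Gb|}-(1-\gamma)^{m/2}\Big)\ge\frac{q^m}{2|\Gb|}.
\]
Since $d\le m/100$, the space $\LL_d$ on $m$ factors has dimension at most
\[
\sum_{j\le d}\binom mjq^{2j}\le2^{0.09m}q^{0.02m}\le q^{m/9}.
\]
As $7m/9\ge7n/12$, Lemma \ref{lem:klv} provides, for large $n$, a subspace of $(\V^{\ot m})^\G$ of dimension at least $q^{n/2}$ that detects $d$ errors. Let $c_0$ be its linear form. It is invariant under conjugation by $\G$, because the subspace consists of fixed vectors.

Choose orthonormal vectors $e_{ij}$ in this subspace, for $i\le q^k$ and $j\le\dim\mathsf M$, and set
\[
f_j=\sum_i\sqrt{\pi_i}\;v_i\ot e_{ij}\ \in\V^{\ot n}.
\]
On $\V^{\ot n}$, the space $\LL_d$ is spanned by products $E=E'\ot E''$ whose two factors each lie in the corresponding space $\LL_d$. For such $E$ and for $g\in\G$,
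\[
\langle f_j,g^{\ot n}Ef_{j'}\rangle=\delta_{jj'}\,c_0(E'')\tr(\rho\,g^{\ot k}E').
\]
This vanishes when $g\notin\Sc$. Since $\rho$ and $c_0$ are invariant, it follows that for $g,g'$ in a transversal of $\Sc$,
\[
\langle g^{\ot n}f_j,\,E\,g'^{\ot n}f_{j'}\rangle=\delta_{gg'}\,\delta_{jj'}\,c_0(E'')\tr(\rho E').
\]
Thus the vectors $g^{\ot n}f_j$ are orthonormal and span a submodule that detects $d$ errors. This submodule is a direct sum of $\dim\mathsf M$ copies of $\mathsf{Ind}_\Sc^\G\zeta^n$, so it contains $\mathsf M$.

(b) A copy of $\G^\lambda$ in $\mathcal C$ has the form $\G^\lambda\ot w_\lambda$ for a unit vector $w_\lambda\in\Z_n^\lambda$. If $\mathcal C$ detects $d$ errors, the states $\omega_\lambda=w_\lambda w_\lambda^*$ satisfy Definition \ref{def:hidden}. Now apply Theorem \ref{thm:main}\,(a).
\end{proof}

Let $\delta(\G,\V)$ be the limit superior, as $n\to\infty$, of $1/n$ times the largest distance of a submodule of $\V^{\ot n}$ that contains every $\G^\lambda$ with $\lambda\in\Omega_n$.

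\begin{cor}\label{cor:delta}
If $\V$ is irreducible, then
\[
\frac{\sqrt\gamma}{5\min\{96\sqrt q,\ 2^{17}L^4\}}\ \le\ \delta(\G,\V)\ \le\ 2\sqrt\gamma .
\]
If $\V$ is reducible, the same holds with upper bound $2\sqrt{q\gamma}$.
\end{cor}

\subsection{The subgroups of $\SU_2$}
We follow the notation of \cite{BBH}. Thus $\tilde N$ is $N$ for odd $N$ and $N/2$ for even $N$, and $\mathsf{di}(\G)$ is the diameter as defined there. For the cyclic groups we take $N\ge3$, and for the binary dihedral groups $N\ge2$. The eigenvalues of the group elements give the following table.
\[
\begin{array}{c|ccccc}
\G&\mathbf C_N&\mathbf D_N&\mathbf T&\mathbf O&\mathbf I\\\hline
\mathcal R_\V(\G)&\hat{\mathsf A}_{N-1}&\hat{\mathsf D}_{N+2}&\hat{\mathsf E}_6&\hat{\mathsf E}_7&\hat{\mathsf E}_8\\
\mathsf{di}(\G)&\tilde N&N&4&6&7\\
\sqrt\gamma&\sin(\pi/\tilde N)&\sin(\pi/N)&\sin(\pi/3)&\sin(\pi/4)&\sin(\pi/5)
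\end{array}
\]

\begin{cor}
There are absolute constants $c,C>0$ such that every finite non-scalar subgroup $\G$ of $\SU_2$ satisfies
\[
\frac c{\mathsf{di}(\G)}\le\delta(\G,\mathbb C^2)\le\frac C{\mathsf{di}(\G)}.
\]
For all large odd $n$ and all odd $j\le n/4$, there is a code on $n$ qubits, with $j$ logical qubits and distance greater than $n/1200$, on which $g^{\ot n}$ acts as $g^{\ot j}$ for every $g$ in the binary icosahedral group.
\end{cor}

\begin{proof}
The first statement follows from the table and Corollary \ref{cor:delta}. For the second, take $\mathsf M=\V^{\ot j}$ in Theorem \ref{thm:codes}\,(a), and note that $\sin(\pi/5)/(480\sqrt2)>1/1200$.
\end{proof}

\begin{remark}
For the cyclic and binary dihedral groups, the upper bound persists when only one logical qubit is encoded. Let $g=\operatorname{diag}(e^{i\theta},e^{-i\theta})$ with $\theta=2\pi/N$, and suppose $g^{\ot n}$ preserves a code detecting $d$ errors and is not scalar on it. Write $g^{\ot n}=e^{i\theta Q}$, where $Q\in\LL_1$ has operator norm $n$.

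If $d\ge2en\theta$, the Taylor polynomial of degree $d$ is an element of $\LL_d$ within $2^{-d-1}$ of $g^{\ot n}$ in operator norm. Any two eigenvalues of $g^{\ot n}$ on the code then differ by at most $2^{-d}$. Distinct $N$th roots of unity differ by at least $4/N$. Hence $d<\max\{4\pi en/N,\ \log_2N\}$.
\end{remark}

\subsection{Families of growing dimension}
In large dimensions it is the gap, and not the diameter, that governs the answer.

\begin{examples}\leavevmode
\begin{itemize}
\item \emph{Symmetric groups.} Let $\V$ be the reflection module of $\mathsf S_N$, with $N\ge5$. The largest value of $|\chi|$ away from the identity is $N-3$, so $\gamma=4(N-2)/(N-1)^2$. Hence
\[
\frac c{\sqrt N\log^4N}\le\delta(\mathsf S_N,\V)\le\frac C{\sqrt N},
\]
although the sign module is at distance $N-1$ from the trivial node of the McKay graph.

\item \emph{Clifford groups.} Let $\G$ be a finite Clifford group on $m$ qubits, acting on $\V=(\mathbb C^2)^{\ot m}$. Conjugation by $g$ is a signed permutation of the $q^2$ Pauli operators, and its trace is $|\chi(g)|^2$. If $g$ is not a multiple of a Pauli operator, it fixes at most half of them up to sign. If it is a non-scalar multiple of one, then $\chi(g)=0$. So $\gamma\ge1/2$, and $\delta(\G,\V)$ is bounded below independently of $m$. Here a site is one copy of $\V$.

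\item \emph{Groups of Lie type.} By Gluck's theorem \cite{Gl}, there is an absolute constant $c_1<1$ such that $|\chi(g)|\le c_1\chi(1)$ for every nontrivial irreducible character $\chi$ and every noncentral element $g$ of a finite quasisimple group of Lie type. Thus $\delta(\G,\V)$ is bounded below by an absolute constant, whatever the rank, the field, and the irreducible module $\V$.
\end{itemize}
\end{examples}

\end{document}
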